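\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\theoremstyle{remark}
\newtheorem{remk}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title{Center manifolds in Banach spaces\\ without bump functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The center manifold theorem is proved by cutting off the nonlinearity, and many Banach spaces have no smooth bump function with which to do this. We show that the theorem itself can fail. For every $p$ that is not an even integer, we give a quadratic vector field on $\ell^p$ with no local center manifold of class $C^k$ for any $k>p$. The bound is sharp: the theorem holds for $k\leq p$, even though $\ell^p$ has no $C^p$ bump function when $p$ is odd. Moreover, the $C^1$ theorem holds in every space with an unconditional basis. The proofs treat the coordinates as the cells of a network. We also answer two questions of Belitskii and Rayskin on smooth maps of $\ell^p$.
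\end{abstract}

\section{Introduction}\label{sec0}

Center manifold reduction is the usual first step in the study of an equilibrium that is not hyperbolic. It replaces a differential equation by its restriction to an invariant manifold tangent to the critical directions. The equation is often posed on a Banach space, and there may be infinitely many critical directions. This happens in lattices of weakly coupled critical units, and whenever a function is treated as a bifurcation parameter. To compute with the reduced equation, one needs the manifold to be smooth.

The standard proofs multiply the nonlinearity by a bump function and then solve a global fixed point problem. The second step works in any Banach space, but the first does not. If $p$ is not an even integer, then $\ell^p$ carries no $C^k$ bump function for $k\geq p$ \cite{Ku, BF, DGZ}. Theorems on smooth local center manifolds therefore assume that the center subspace is finite dimensional \cite{VI}, or that smooth bump functions are available \cite{Ru, Ga}. Without such an assumption one obtains a Lipschitz manifold. This leaves a basic question: does the $C^k$ center manifold theorem hold in every Banach space? To our knowledge, neither a proof nor a counterexample has been given.

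The closest work is that of Atkin \cite{At} and of Belitskii and Rayskin \cite{BR}. In spaces of continuous functions, they replace the bump function by a bounded smooth map that equals the identity near the origin. Belitskii and Rayskin ask whether such maps exist on $\ell^p$ when $p$ is not even, and whether Borel's lemma holds there.

Our cut-off comes from another situation in which bump functions are missing. Nijholt, Rink and Sanders \cite{NRS} studied finite networks whose vector fields commute with a monoid of noninvertible linear maps. Such a monoid need not leave any bump function invariant. They used that an equivariant vector field is generated by the response function of one cell, and cut off this function in place of the vector field. Cutting off response functions gives our existence result. Response functions also appear in our counterexample. The outcome is the following theorem, whose parts are stated in more detail as theorems \ref{Texist} and \ref{Tfail}.

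\begin{thr}\label{Tmain}
Let $1\leq p<\infty$ and let $k\geq 1$ be an integer. The $C^k$ center manifold theorem holds in $\ell^p$ if and only if $k\leq p$ or $p$ is an even integer.

If $p$ is not an even integer, then there is a quadratic vector field on $\ell^p$ that has no local center manifold of class $C^k$ for any $k>p$.

The $C^1$ center manifold theorem holds in every Banach space with an unconditional basis.
\end{thr}

\noindent In particular, the $C^2$ theorem is false in $\ell^1$, while the $C^1$ theorem is true there. The positive statement for $\ell^p$ is classical when $k<p$ or $p$ is even. We do not decide whether the $C^1$ theorem holds in all Banach spaces.

The counterexample is built on the resonances with which van Strien \cite{vS} showed that center manifolds need not be $C^\infty$. In finite dimensions these only shrink the domain of the $C^k$ manifold as $k$ grows. Here they rule it out for a fixed $k$. We also borrow two tools from the geometry of Banach spaces. One is Taylor expansion along far away basis vectors \cite{Ku, BF}. The other is averaging over permutations of the basis \cite{NS, We}.

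We proceed as follows. Section \ref{sec1} presents the two examples behind our results, and Section \ref{sec2} fixes the setting. In Section \ref{sec3} we construct center manifolds by cutting off response functions. Section \ref{sec4} derives a scaling law for smooth symmetric maps on $\ell^p$, which we use in Section \ref{sec5} to finish the proof of theorem \ref{Tmain}. Section \ref{sec6} answers the two questions from \cite{BR}, both in the negative.

\section{Two examples}\label{sec1}

\subsection{A cut-off on $\ell^1$}
Let $\chi:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and equal to $0$ outside $[-2,2]$. On $\ell^\infty$, the map $x\mapsto(\chi(x_i)x_i)_i$ is smooth, bounded and equal to the identity near $0$. On $\ell^1$ it is unbounded, since it fixes every vector with small entries. We can repair this by arranging the coordinates in a feedforward network, in which cell $i$ receives input from cells $1,\dots,i$:
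\[
H(x)_i=\chi(|x_1|+\dots+|x_i|)\,x_i\, .
\]
Now $\|H(x)\|\leq 2$ for all $x$. The response function of each cell depends on finitely many variables, so it can be mollified. The derivatives of the mollified cut-offs are not equicontinuous. However, the $i$-th of them enters $DH(x)$ with a factor $x_i$, and the tail of $x$ is small. We will see in Section \ref{sec3} that this makes $H$ continuously differentiable.

\subsection{A quadratic vector field on $\ell^p$}
Let $W$ be the set of nonempty finite words in the alphabet $\N$, and let $Y=\ell^p(W)$. For a word $w=i_1\dots i_j$ we write $|w|=j$ and $x_w=x_{i_1}\cdots x_{i_j}$. Consider the following network on $\R\times\ell^p\times Y$:
\begin{equation}\label{sys}
\begin{split}
\dot\mu&=0\, ,\\
\dot x_i&=-\mu x_i\, ,\\
\dot y_{wi}&=-y_{wi}+y_w x_i\, .
\end{split}
\end{equation}
Here $i\in\N$, and $w$ is either in $W$ or empty, with the convention that $y_\emptyset=\mu$. Since $\sum_{w,i}|y_wx_i|^p=(|\mu|^p+\|y\|^p)\|x\|^p$, the right hand side is a continuous polynomial of degree two. The phase space is isomorphic to $\ell^p$. The linearisation at the origin has spectrum $\{0,-1\}$, and its center subspace is $\{y=0\}$.

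The vector field is tangent to a graph $y=\psi(\mu,x)$ precisely when
\begin{equation}\label{tang}
\psi_{wi}-\mu\, D_x\psi_{wi}\cdot x=\psi_w\,x_i\, ,\qquad \psi_\emptyset=\mu\, .
\end{equation}
This has the formal solution $\psi_w=a_{|w|}x_w$, where $a_0=\mu$ and $(1-j\mu)a_j=a_{j-1}$. The recursion breaks down at $j=n$ when $\mu=1/n$. For words of length $n$ one can then take
\[
\psi_w=-n\,a_{n-1}\,x_w\log\|x\|\, .
\]
If the norm is smooth and $n$ is large, this does no harm. Otherwise one has to find a substitute for the norm. On $\ell^1$ one might try the $\ell^2$-norm, which is smooth away from $0$, but then $\psi$ is unbounded on every ball. We will show that there is no substitute at all.

The proof uses the symmetries of (\ref{sys}). Given an injection $\sigma:\N\to\N$ and signs $\tau_i=\pm1$, define linear isometries of $\ell^p$ and $Y$ on the basis vectors by
\begin{equation}\label{sym}
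Se_i=\tau_i\,e_{\sigma(i)}\, ,\qquad Se_w=\tau_w\,e_{\sigma(w)}\, .
\end{equation}
Here $\sigma$ acts on a word letter by letter, and $\tau_w$ is the product of the signs of its letters. These maps form a monoid $\Sigma$, and the vector field commutes with it. They are noninvertible whenever $\sigma$ is not onto.

\section{Bump functions and center manifolds}\label{sec2}

All Banach spaces are real and all derivatives are Fr\'echet derivatives. For $0<\alpha\leq1$, a map is of class $C^{m,\alpha}$ near a point if it is $C^m$ and its $m$-th derivative is $\alpha$-H\"older near that point.

We consider differential equations
\begin{equation}\label{ode}
\dot x=Ax+G(x)
\end{equation}
near the origin of a Banach space $X$. Here $A$ is a bounded operator and $G$ is $C^k$, with $G(0)=0$ and $DG(0)=0$. We always assume that, for some $\beta>0$, no point $z$ in the spectrum of $A$ satisfies $0<|\mathrm{Re}\,z|<\beta$. Then $X=X_c\oplus X_h$, where $X_c$ is the spectral subspace for the imaginary axis and $X_h$ is the one for the rest of the spectrum.

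\begin{defi}
A \textit{local center manifold} of (\ref{ode}) is the graph of a map $\psi$, from a neighbourhood of $0$ in $X_c$ to $X_h$, such that $\psi(0)=0$, $D\psi(0)=0$ and the vector field is tangent to the graph. It is of class $C^k$ if $\psi$ is. We say that \textit{the $C^k$ center manifold theorem holds in $X$} if every equation (\ref{ode}) of class $C^k$ has a local center manifold of class $C^k$.
\end{defi}

\noindent The following global result is classical and needs no assumption on $X$. It is obtained by intersecting the center-unstable manifolds for the two directions of time, see \cite{CL} and \cite[Section 5]{HPS}.

\begin{thr}\label{Tglobal}
For every $A$ as above and every $k\geq1$ there is an $\varepsilon>0$ with the following property. Suppose that $G$ is defined and $C^k$ on all of $X$, that $G,DG,\dots,D^kG$ are bounded, and that $\sup\|DG\|<\varepsilon$. Then (\ref{ode}) has an invariant manifold that is the graph of a $C^k$ map $\psi:X_c\to X_h$ with $\psi(0)=0$ and $D\psi(0)=0$.
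\end{thr}

\noindent By a \textit{$C^{m,1}$ bump function} we mean a $C^m$ function $b:X\to\R$ with bounded support that equals $1$ near $0$, and for which $b,Db,\dots,D^mb$ are bounded and Lipschitz. Every Banach space has a $C^{0,1}$ bump function. On $\ell^p$ and $L^p$, the derivatives of $\|x\|^p$ up to order $k-1$ exist and are Lipschitz on bounded sets, provided that $k\leq p$ or $p$ is even \cite{BF, DGZ}. In these cases $\chi(\|x\|^p)$ is a $C^{k-1,1}$ bump function.

We will also need a well-known estimate for multilinear forms.

\begin{lem}\label{Ldiag}
Let $B$ be a bounded $j$-linear form on $\ell^p$, or on $\R^N$ with the $\ell^p$-norm. For every finite set $I$ of indices,
\[
\sum_{i\in I}|B(e_i,\dots,e_i)|\leq\|B\|\,|I|^{j/p}\, .
\]
In particular, on $\ell^p$ we have $B(e_i,\dots,e_i)\to0$ as $i\to\infty$ if $j<p$.
\end{lem}

\begin{proof}
Let $v^1,\dots,v^{j-1}$ be vectors supported on $I$ whose entries are independent uniformly random signs. For $i\in I$, put $v^j_i=v^1_i\cdots v^{j-1}_i\sgn B(e_i,\dots,e_i)$. The expectation of $B(v^1,\dots,v^j)$ is the left hand side, and each $v^l$ has norm at most $|I|^{1/p}$. If $j<p$, the estimate allows only finitely many diagonal entries to exceed a given positive number in absolute value.
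\end{proof}

\section{Center manifold reduction by cutting off cells}\label{sec3}

In this section we show that an unconditional basis gains one derivative of continuity over what a bump function provides.

\begin{thr}\label{Texist}
Suppose that $X$ has an unconditional basis and a $C^{k-1,1}$ bump function. Then the $C^k$ center manifold theorem holds in $X$. In particular, the $C^1$ theorem holds in every space with an unconditional basis.
\end{thr}

\noindent The proof rests on the following version of our first example. Coordinatewise smoothing along an unconditional basis has long been used in approximation theory, see \cite{Mo}.

\begin{lem}\label{Lcut}
Under the assumptions of theorem \ref{Texist}, there is a $C^k$ map $H:X\to X$ that equals the identity near $0$ and for which $H,DH,\dots,D^kH$ are bounded.
\end{lem}

\begin{proof}
Write $x=\sum x_ie_i$. After passing to an equivalent norm, we may assume that
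\begin{equation}\label{uncond}
\Big\|\sum_i a_ix_ie_i\Big\|\leq\sup_i|a_i|\cdot\|x\|
\end{equation}
for all bounded sequences $(a_i)$. Let $P_i$ be the projection onto the span $X_i$ of $e_1,\dots,e_i$. Then $\|P_ix\|$ is nondecreasing in $i$ and at most $\|x\|$.

Rescale the bump function $b$ so that $b(x)=1$ for $\|x\|\leq2$, and choose $K$ such that $b(x)=0$ for $\|x\|\geq K-1$. Convolve $b|_{X_i}$ with a smooth probability density supported in the unit ball of $X_i$, and compose the result with $P_i$. This gives smooth functions $b_i:X\to\R$ such that $b_i(x)=1$ if $\|P_ix\|\leq1$, and $b_i(x)=0$ if $\|P_ix\|\geq K$. Convolution does not increase Lipschitz constants. Hence there is a constant $C$ with
\begin{equation}\label{bi}
\|D^jb_i(x)\|\leq C\quad\text{for all } i,\ x \text{ and } 0\leq j\leq k\, .
\end{equation}
We define
\[
H(x)=\sum_i b_i(x)\,x_i\,e_i\, .
\]
Then $H(x)=x$ for $\|x\|\leq1$. Differentiating each cell $j$ times suggests the $j$-linear map $T_j(x)=U_j(x)+V_j(x)$, where $V_0=0$ and
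\begin{align*}
U_j(x)[v^1,\dots,v^j]&=\sum_i D^jb_i(x)[v^1,\dots,v^j]\,x_i\,e_i\, ,\\
V_j(x)[v^1,\dots,v^j]&=\sum_{l=1}^j\sum_i D^{j-1}b_i(x)[v^1,\dots,\widehat{v^l},\dots,v^j]\,v^l_i\,e_i\, .
\end{align*}
Only indices with $\|P_ix\|\leq K$ contribute to $U_j(x)$. These form an initial segment of $\N$, and the corresponding part of $x$ has norm at most $K$. So (\ref{uncond}) and (\ref{bi}) give $\|T_j(x)\|\leq C(K+j)$ for $0\leq j\leq k$.

Next, we show that $T_j$ is continuous in the operator norm. By (\ref{bi}), the maps $D^{j-1}b_i$ have the common Lipschitz constant $C$, so $V_j$ is Lipschitz. For $U_j$ and any $n$ we have
\[
\|U_j(x')-U_j(x)\|\leq C\|x'-x\|+\|x\|\max_{i\leq n}\|D^jb_i(x')-D^jb_i(x)\|+2C\|x-P_nx\|\, .
\]
The last term is small for large $n$. For fixed $n$, the other two vanish as $x'\to x$.

Finally, for $1\leq j\leq k$ the identity
\[
T_{j-1}(x+v)-T_{j-1}(x)=\int_0^1T_j(x+tv)[v,\,\cdot\,]\,dt
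\]
holds in each coordinate, and therefore in $X$. As $T_j$ is continuous, it is the derivative of $T_{j-1}$. Since $T_0=H$, the lemma follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{Texist}]
For small $\rho>0$, define $G_\rho(x)=G(\rho H(x/\rho))$. This is a $C^k$ map on all of $X$ that agrees with $G$ near $0$. The derivatives of $G$ up to order $k$ are bounded on a ball around $0$, so those of $G_\rho$ are bounded on $X$. With $K'=\sup\|H\|$, we moreover have
\[
\sup\|DG_\rho\|\leq\sup\|DH\|\cdot\sup_{\|x\|\leq\rho K'}\|DG(x)\|\, ,
\]
which tends to $0$ with $\rho$. Hence theorem \ref{Tglobal} applies to $\dot x=Ax+G_\rho(x)$ for small $\rho$. Near the origin, the resulting manifold is a local center manifold of (\ref{ode}).
\end{proof}

\section{Symmetry and smooth maps on $\ell^p$}\label{sec4}

From now on, $p\in[1,\infty)$ is not an even integer and $q$ is its conjugate exponent. We set $m=\lfloor p\rfloor$ and fix $\alpha\in(0,1]$ such that
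\[
r:=m+\alpha>p\, .
\]
Let $B_R$ be the open ball of radius $R$ in $\ell^p$. We view $\R^N$ as the span of $e_1,\dots,e_N$. Throughout this section, $\psi:B_R\to Y$ is a $C^m$ map for which
\begin{equation}\label{bounds}
\|D^j\psi(x)\|\leq C\ \ (0\leq j\leq m)\, ,\qquad\|D^m\psi(x)-D^m\psi(x')\|\leq C\|x-x'\|^\alpha\, .
\end{equation}

We do not assume that $\psi$ is symmetric, so we first average it. Let $\Sigma_M\subset\Sigma$ be the finite group of signed permutations of the first $M$ letters, and put
\[
\psi^M=\frac1{|\Sigma_M|}\sum_{S\in\Sigma_M}S^{-1}\circ\psi\circ S\, .
\]
The limit of these averages respects the whole monoid.

\begin{lem}\label{Lavg}
Along a subsequence of $M$, each component $\psi^M_w$ converges to a function $\Psi_w$ on the finitely supported vectors of $B_R$. For every $N$, the convergence is in $C^m$ on compact subsets of $B_R\cap\R^N$. The limit has the following properties.
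\begin{itemize}
\item[(i)] For every $S\in\Sigma$ as in (\ref{sym}), we have $\Psi_{\sigma(w)}(Sx)=\tau_w\Psi_w(x)$.
\item[(ii)] If $\xi\in\ell^q(W)$ is finitely supported and $\|\xi\|\leq1$, then $\langle\xi,\Psi\rangle=\sum_w\xi_w\Psi_w$ satisfies (\ref{bounds}) on each $B_R\cap\R^N$, with the same constant $C$.
\end{itemize}
\end{lem}

\begin{proof}
The maps $S$ are isometries, so every $\psi^M$ satisfies (\ref{bounds}). The Arzel\`a--Ascoli theorem and a diagonal argument give the subsequence, and (ii) holds in the limit. For (i), fix $x$ and $w$. On the support of $x$ and the letters of $w$, the map $S$ agrees with an element of $\Sigma_M$ for all large $M$. Since $\psi^M$ commutes with $\Sigma_M$, the identity holds for $\psi^M$ and hence for $\Psi$.
\end{proof}

\noindent By (i), all cells whose word consists of $j$ distinct letters are governed by one response function, namely $\Psi_{12\dots j}$. We evaluate it on synchronous states. For $N\geq j$ and $0<\delta<RN^{-1/p}$, let
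\[
f_j(N,\delta)=\Psi_{12\dots j}\big(\delta(e_1+\dots+e_N)\big)\, .
\]
Every word with $j$ distinct letters from $\{1,\dots,N\}$ gives this same value. The number of such words is
\[
n_j(N)=N(N-1)\cdots(N-j+1)\, ,
\]
and $n_j(N)/N^j\to1$ as $N\to\infty$. Finally, for $0<s<R$ and integers $\kappa$ with $2^\kappa\geq j$, we define
\begin{equation}\label{theta}
\theta_j^\kappa(s)=\delta^{-j}f_j(N,\delta)\, ,\quad\text{where } N=2^\kappa \text{ and }\delta=sN^{-1/p}\, .
\end{equation}
Note that $s$ is the norm of the synchronous state. The next theorem says that $\Psi$ hardly notices when this norm is increased by switching on more cells.

\begin{thr}\label{Tscale}
Fix $j\geq1$ and $0<s<R$. Then
\begin{equation}\label{bdd}
\limsup_{\kappa\to\infty}|\theta_j^\kappa(s)|\leq Cs^{-j}\, .
\end{equation}
If $2^{1/p}s<R$, then also
\begin{equation}\label{shift}
\lim_{\kappa\to\infty}\Big(\theta_j^{\kappa+1}(2^{1/p}s)-\theta_j^\kappa(s)\Big)=0\, .
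\end{equation}
\end{thr}

\noindent We first estimate the effect of a single new cell.

\begin{lem}\label{Lfresh}
Let $\xi$ be as in lemma \ref{Lavg}, and let $x$ be finitely supported. Suppose that the letter $i$ occurs neither in $\supp x$ nor in any word of $\supp\xi$. If $\|x+\delta e_i\|<R$, then
\[
|\langle\xi,\Psi(x+\delta e_i)-\Psi(x)\rangle|\leq C|\delta|^r\, .
\]
\end{lem}

\begin{proof}
Write $\varphi=\langle\xi,\Psi\rangle$. All but finitely many letters $i$ satisfy the assumption. By (i), the function $t\mapsto\varphi(x+te_i)$ is even and is the same for all of these letters. Its derivatives $c_l=D^l\varphi(x)[e_i,\dots,e_i]$ therefore do not depend on $i$, and vanish for odd $l$.

If $l$ is even and $2\leq l\leq m$, then $l<p$, because $p$ is not an even integer. Applying lemma \ref{Ldiag} to a set of $L$ such letters gives $L|c_l|\leq CL^{l/p}$ for every $L$. Thus $c_l=0$. So $c_1=\dots=c_m=0$, and the claim follows from Taylor's theorem and (ii).
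\end{proof}

\begin{proof}[Proof of theorem \ref{Tscale}]
For $L\geq j$, let $\xi$ take the value $n_j(L)^{-1/q}$ on the words with $j$ distinct letters from $\{1,\dots,L\}$, and the value $0$ elsewhere. Then $\|\xi\|=1$. For $L'\geq L$ we have
\[
\big\langle\xi,\Psi(\delta(e_1+\dots+e_{L'}))\big\rangle=n_j(L)^{1/p}f_j(L',\delta)\, .
\]
Taking $L=L'=N$ and using (ii), we find $|f_j(N,\delta)|\leq Cn_j(N)^{-1/p}$. This gives (\ref{bdd}).

Next, lemma \ref{Lfresh} with $i=L+1$ yields
\[
|f_j(L+1,\delta)-f_j(L,\delta)|\leq Cn_j(L)^{-1/p}\delta^r\, .
\]
The two terms in (\ref{shift}) are $\delta^{-j}f_j(2N,\delta)$ and $\delta^{-j}f_j(N,\delta)$, with the same $\delta=sN^{-1/p}$. Summing over $L=N,\dots,2N-1$, we bound their difference by
\[
CN\,n_j(N)^{-1/p}\delta^{r-j}=Cs^{r-j}\left(\frac{N^j}{n_j(N)}\right)^{1/p}N^{1-r/p}\, .
\]
This tends to $0$, because $r>p$.
\end{proof}

\section{Nonexistence of smooth center manifolds}\label{sec5}

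We now return to our second example. Recall that $p$ is not an even integer.

\begin{thr}\label{Tfail}
The system (\ref{sys}) has no local center manifold of class $C^{m,\alpha}$ with $m=\lfloor p\rfloor$ and $m+\alpha>p$. In particular, it has none of class $C^k$ with $k>p$.
\end{thr}

\begin{proof}
A $C^k$ map with $k>p$ is of class $C^{m,1}$ near the origin, so it suffices to prove the first statement. Suppose that such a manifold exists, given by $y=\psi(\mu,x)$. There are $R$ and $C$ such that $\psi(\mu,\cdot)$ satisfies (\ref{bounds}) on $B_R$ whenever $|\mu|<R$. We choose an integer $n>1/R$, fix
\[
\mu=1/n\, ,
\]
and apply Section \ref{sec4} to $\psi(\mu,\cdot)$.

Equation (\ref{tang}) is affine in $\psi$ and is preserved by signed permutations. It therefore holds for each average $\psi^M$. Since $m\geq1$, it also holds for $\Psi$. On synchronous states with $N\geq n$, it reads
\[
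f_j-\mu\,\delta\,\partial_\delta f_j=\delta f_{j-1}\qquad(1\leq j\leq n)\, ,
\]
where $f_0=\mu$. In terms of (\ref{theta}), with $\theta_0^\kappa=\mu$, this becomes
\begin{equation}\label{ray}
(1-j\mu)\,\theta_j^\kappa-\theta_{j-1}^\kappa=\mu\,s\,\frac{d\theta_j^\kappa}{ds}\, .
\end{equation}
Fix $s_0>0$ such that $s_1:=2^{1/p}s_0<R$, and set
\[
I_j^\kappa=\int_{s_0}^{s_1}\theta_j^\kappa(s)\,\frac{ds}{s}\, .
\]
Integrating (\ref{ray}) and using (\ref{shift}), we obtain, as $\kappa\to\infty$,
\begin{align*}
(1-j\mu)I_j^\kappa-I_{j-1}^\kappa&=\mu\big(\theta_j^\kappa(s_1)-\theta_j^\kappa(s_0)\big)\\
&=\mu\big(\theta_j^\kappa(s_1)-\theta_j^{\kappa+1}(s_1)\big)+o(1)\, .
\end{align*}
Let $\bar I_j(K)$ be the mean of $I_j^\kappa$ over $\kappa=n+1,\dots,n+K$. The differences in the last line telescope, and $\theta_j^\kappa(s_1)$ is bounded in $\kappa$ by (\ref{bdd}). Hence
\[
\lim_{K\to\infty}\Big((1-j\mu)\bar I_j(K)-\bar I_{j-1}(K)\Big)=0\qquad(1\leq j\leq n)\, .
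\]
For $j=n$ the factor $1-j\mu$ vanishes, so that $\bar I_{n-1}(K)\to0$. Taking $j=n-1,\dots,1$ in turn, we find that $\bar I_0(K)\to0$. But $\bar I_0(K)=\mu\log(s_1/s_0)$ is a nonzero constant. This is a contradiction.
\end{proof}

\begin{proof}[Proof of theorem \ref{Tmain}]
The unit vectors form an unconditional basis of $\ell^p$. If $k\leq p$ or $p$ is even, then $\ell^p$ has a $C^{k-1,1}$ bump function, and theorem \ref{Texist} applies. In the remaining cases, theorem \ref{Tfail} provides the quadratic counterexample. The last statement is part of theorem \ref{Texist}.
\end{proof}

\begin{remk}
The counterexample carries over to every space $\ell^p\oplus Z$. One adds the equation $\dot z=-z$ on $Z$, and the $Y$-component of any center manifold still satisfies (\ref{tang}). Thus the $C^k$ theorem fails for $k>p$ in every Banach space that contains a complemented copy of $\ell^p$, such as $L^p[0,1]$. For $1<p<\infty$, the Haar system is an unconditional basis of $L^p[0,1]$ \cite{LT}. So the threshold in theorem \ref{Tmain} is also exact for these spaces. In $L^1[0,1]$ the $C^2$ theorem fails, and we do not know whether the $C^1$ theorem holds.
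\hfill$\triangle$
\end{remk}

\section{Applications}\label{sec6}

We finish with the two questions of Belitskii and Rayskin. As before, $p$ is not an even integer.

\subsection{Borel's lemma}
Borel's lemma would say that every formal series of continuous homogeneous polynomials is the Taylor series of a $C^\infty$ map. Let $x^{\otimes j}\in Y$ have the component $x_w$ if $|w|=j$, and $0$ otherwise. It is a continuous homogeneous polynomial of degree $j$, with values in a space isometric to $\ell^p$.

\begin{thr}\label{Tborel}
Suppose that $\sum_{j\geq1}c_j\,x^{\otimes j}$ is the Taylor series at $0$ of a $C^\infty$ map $\psi$ from a neighbourhood of $0$ in $\ell^p$ to $Y$. Then $\sup_j|c_j|^{1/j}<\infty$. In particular, Borel's lemma fails for maps from $\ell^p$ to $\ell^p$.
\end{thr}

\begin{proof}
Choose $R$ and $C$ such that (\ref{bounds}) holds with $\alpha=1$, and fix $j$. The part of $\psi(x)$ on words of length $j$ differs from $c_jx^{\otimes j}$ by at most $C_j\|x\|^{j+1}$ for small $x$. As $x^{\otimes j}$ is equivariant, the same holds for each $\psi^M$. Arguing as for (\ref{bdd}), we get
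\[
\limsup_{\kappa\to\infty}|\theta_j^\kappa(s)-c_j|\leq C_j\,s\quad\text{for small } s\, .
\]
By (\ref{shift}), the left hand side does not change when $s\in(0,R)$ is replaced by $2^{-1/p}s$. It therefore vanishes for all $s\in(0,R)$. Now (\ref{bdd}) gives $|c_j|\leq C(R/2)^{-j}$. In particular, the series with $c_j=j!$ is not a Taylor series.
\end{proof}

\subsection{Bounded local identities}
Theorem \ref{Tfail} shows that for $k>p$ there is no map on $\ell^p$ as in lemma \ref{Lcut}. The maps in the question of \cite{BR} need not have bounded derivatives, so we give a separate argument. It follows the step by step method of \cite{Ku, BF}, applied to a function that records how each new cell responds to its own state.

\begin{thr}\label{Tblid}
Let $k\geq p+1$, and let $H:\ell^p\to\ell^p$ be a $C^k$ map with $DH(0)=\mathrm{Id}$. Then
\[
\sup_{\|x\|=R}\|H(x)\|\geq R\quad\text{for every } R>0\, .
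\]
In particular, no bounded $C^\infty$ map of $\ell^p$ equals the identity near $0$.
\end{thr}

\begin{proof}
Put $d=\lceil p\rceil$, so that $d\leq k-1$. Let $\lambda_i(x)=(DH(x)e_i)_i$, and let $\lambda(x)$ be the limit of $\lambda_i(x)$ along a fixed free ultrafilter. The derivatives of the $\lambda_i$ up to order $d$ are locally bounded and equicontinuous, uniformly in $i$. Hence $\lambda$ is continuous. It also has a Taylor expansion of order $d$ at every point, whose coefficients are the limits of those of the $\lambda_i$, and whose remainder obeys their common bound.

For finitely supported $x$ with $\|x\|\leq R$, define $J(x)_i=|x_i|^{p-1}\sgn x_i$, with $J(x)_i=0$ if $x_i=0$. Then $\|J(x)\|_q\leq R^{p-1}$. Set
\[
\Phi(x)=\langle J(x),H(x)\rangle+(R^p-\|x\|^p)\,\lambda(x)\, ,
\]
so that $\Phi(0)=R^p$. Fix $\varepsilon>0$. We call $\delta>0$ \textit{allowed at $x$} if $\|x\|^p+\delta^p\leq R^p$ and
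\[
\Phi(x\pm\delta e_i)\geq\Phi(x)-\varepsilon\delta^p
\]
for some $i\notin\supp x$ and some choice of sign.

We claim that every $x_*\in\ell^p$ has an $\eta>0$ with the following property. If $x$ is finitely supported, $\|x-x_*\|<\eta$, $\delta<\eta$ and $\|x\|^p+\delta^p\leq R^p$, then $\delta$ is allowed at $x$.

To see this, let $\gamma>0$. By continuity of the derivatives at $x_*$, we may choose $\eta<1$ so small that the following holds for all such $x$ and $\delta$, and all $i$:
\begin{itemize}
\item The Taylor polynomials of order $d$ of $H$ and $\lambda$ at $x$ give the values at $x\pm\delta e_i$ with an error of at most $\gamma\delta^p$.
\item If $d>p$, then their terms of order $d$ are at most $\gamma\delta^p$.
\item $\|DH(x+te_i)-DH(x)\|\leq\gamma$ for $|t|\leq\delta$.
\end{itemize}
For $i\notin\supp x$, the mean of the two values $\Phi(x\pm\delta e_i)$ equals
\begin{align*}
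&\tfrac12\sum_\pm\langle J(x),H(x\pm\delta e_i)\rangle+\tfrac12\delta^{p-1}\big(H_i(x+\delta e_i)-H_i(x-\delta e_i)\big)\\
&\qquad+(R^p-\|x\|^p-\delta^p)\cdot\tfrac12\sum_\pm\lambda(x\pm\delta e_i)\, .
\end{align*}
In the two sums, the Taylor terms of odd order cancel. This includes order $p$ if $p$ is an integer. The terms of even order $l$ with $2\leq l<p$ tend to $0$ as $i\to\infty$, by lemma \ref{Ldiag}. The middle term is at least $\delta^p(\lambda_i(x)-\gamma)$. There are arbitrarily large $i$ with $|\lambda_i(x)-\lambda(x)|\leq\gamma$. For a large enough such $i$, the mean is therefore at least $\Phi(x)-c\gamma\delta^p$, where $c$ depends only on $R$ and $p$. Taking $\gamma=\varepsilon/c$ proves the claim.

Now start at $x^0=0$. As long as $\|x^n\|<R$, take a step $x^{n+1}=x^n\pm\delta_ne_{i_n}$ as in the definition, with $\delta_n$ at least half the supremum of the sizes allowed at $x^n$. The steps have disjoint supports and $\sum\delta_n^p\leq R^p$. So the sequence either stops at a point $x_*$ of norm $R$, or converges to a point $x_*$ with $\delta_n\to0$. In the latter case, the claim at $x_*$ shows that again $\|x_*\|=R$. For all $n$ we have
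\[
(1-\varepsilon)R^p\leq\Phi(x^n)\leq R^{p-1}\|H(x^n)\|+(R^p-\|x^n\|^p)\,\lambda(x^n)\, .
\]
It follows that $\|H(x_*)\|\geq(1-\varepsilon)R$. As $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\begin{remk}
For odd $p$, lemma \ref{Lcut} and theorem \ref{Tblid} match exactly. On $\ell^p$ there is then a bounded map of class $C^p$ that equals the identity near the origin, but none of class $C^{p+1}$.
\hfill$\triangle$
\end{remk}

\end{document}
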